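# Texture Histograms Determine the Order of Interaction: Gate Identification in Arbitrary Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gate identification by state texture feeds identical random qubits into an unknown circuit and measures the fidelity of each output qubit to a reference state. Existing protocols use the mean fidelity to find CNOT gates in a single layer. Here we show that the distribution of the fidelity solves the problem for every circuit, of any depth, with or without noise. Any piece of this histogram determines exactly the order of the interaction seen by the measurement. In particular, a real polynomial that is uniformly distributed on the sphere must be linear, a converse to Archimedes' hat-box theorem. Consequently, a wire that differs from a single-qubit gate on identical inputs escapes detection in at most one measurement basis. For a wire with $N$ inputs, $64N^4$ moments determine the histogram and at least $N$ are needed in general. Two moments suffice for every two-qubit gate. We also settle the open question of weak monotonicity of the convex-roof rugosity in fixed-point resource theories.

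## I. Introduction

A quantum resource theory declares certain states and operations to be free and quantifies how far other states are from the free ones [1]. Quantum-state texture, introduced by Parisio [2], has a single free state. In the formulation of Greenwood, Lukens, Qian, and Kirby [3], this may be any pure state $\psi$ in dimension $D$, and the resource is read from

$$
\Sigma_\psi(\rho)=D\langle\psi|\rho|\psi\rangle,\qquad \mathcal R_\psi(\rho)=-\ln\langle\psi|\rho|\psi\rangle. \tag{1}
$$

Later work has added block versions of the theory [4] and constraints on state conversion [5].

The first application of texture was gate identification. Identical Haar-random qubits enter a circuit layer, and $\Sigma_\psi$ is averaged on each output wire. Parisio showed that two mutually unbiased bases always expose a CNOT acting in an unknown basis common to its two qubits [2]. Reference [3] used an arbitrary $\psi$ and its Hadamard transform, and found that detection succeeds outside a great circle of references. It also displayed the histograms of $\Sigma_\psi$ for a single-qubit gate and an aligned CNOT, although its test uses only their means. Vieira et al. [6] replaced the Haar average by an average over two orthogonal inputs, which detects a CNOT outside a set of bases of measure zero, and demonstrated this experimentally.

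These guarantees concern CNOT gates in one layer, and we will see that averages miss other simple circuits for every reference. Two questions follow. (i) Does a flat histogram exclude interactions, whatever the circuit? (ii) What does a histogram that is not flat reveal?

In this work we answer both. Section II shows that the histogram determines the order of the interaction. Section III deduces a test that detects everything that identical inputs can reveal about whether a wire is a single-qubit gate. Section IV reduces the test to finitely many moments. Section V answers the monotonicity question left open in Ref. [3].

Our main proof treats the histogram as a period integral on a family of complex curves. Related methods appear in the study of isochronous planar Hamiltonians [7,8] and in the one-variable polynomial moment problem [9]. Our bound on the number of moments follows the Fuchsian-equation strategy of Batenkov and Binyamini [10]. To our knowledge, the results on the sphere are new.

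## II. Texture Histograms

We call any quantum channel $\Phi$ from $N$ qubits to one qubit a *wire*. This covers one output of an arbitrary circuit, including ancillas and noise. The input is $\phi^{\otimes N}$, where the pure state $\phi$ has Bloch vector $\mathbf r=(x,y,z)$, uniform on the sphere. Overlines denote averages over $\mathbf r$, and no record of $\mathbf r$ is used.

If $\psi$ has Bloch vector $\mathbf n$ and the output has Bloch vector $\mathbf s(\mathbf r)$, the *response* is

$$
f(\mathbf r)=\Sigma_\psi\big(\Phi(\phi^{\otimes N})\big)-1=\mathbf n\cdot\mathbf s(\mathbf r)=\operatorname{Tr}\big[\Phi^\dagger(\mathbf n\cdot\boldsymbol\sigma)\,\phi^{\otimes N}\big]. \tag{2}
$$

It is a real polynomial of degree at most $N$.

*Definition.*—The *order* $d$ of $f$ is the least degree of a polynomial that agrees with $f$ on the sphere.

Equivalently, $d$ is the least number for which the measured observable agrees on identical inputs with a sum of operators on at most $d$ qubits. Every single-qubit channel, however noisy, has $d\le1$. A wire of order $d$ depends on at least $d$ input qubits, so it requires depth at least $\log_2 d$ in two-qubit gates.

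Propagating Pauli operators through a few gates gives, in the basis of the gate,

$$
\begin{aligned}
&\text{CNOT control:} &&\mathbf s=(x^2,\,xy,\,z),\\
&\text{CNOT target:} &&\mathbf s=(x,\,yz,\,z^2),\\
&\text{either qubit of a controlled-}Z\text{:} &&\mathbf s=(xz,\,yz,\,z),\\
&\text{common target of two CNOTs:} &&\mathbf s=(x,\,yz^2,\,z^3).
\end{aligned} \tag{3}
$$

In the last two lines $\overline{\mathbf s}=0$, so the tests of Refs. [2,3] miss these wires for every $\psi$. The last line is odd in $\mathbf r$, so the test of Ref. [6] also misses that wire.

We therefore consider the whole distribution of $f$, which we call its histogram. A nonconstant $f$ has finitely many critical values on the sphere, and away from them its probability density is

$$
p(t)=\frac1{4\pi}\oint_{f=t}\frac{dl}{|\nabla f|}. \tag{4}
$$

Our main result recovers $d$ from $p$.

*Theorem 1.*—Let $f$ be a real polynomial on the sphere of order $d\geq1$. Let $I$ be an open interval in the range of $f$ that contains no critical value. Then $p|_I$ continues analytically along every path in $\mathbb C$ that avoids a certain finite set. Its growth exponent

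$$
\gamma=\inf\{a:\ \text{every branch of }p\text{ is }O(t^a)\text{ as }t\to+\infty\}
$$

satisfies

$$
\gamma=\frac1d-1. \tag{5}
$$

The proof is in Appendix A. Two consequences are immediate.

1. If two densities agree and are nonzero on some interval, however short, the two responses have the same order.
2. If $p$ is a nonzero constant on some interval, then $\gamma=0$ and $f$ is affine.

Archimedes' theorem says that a nonconstant affine function on the sphere is uniformly distributed, and the second statement is its converse. As a check on Eq. (5), the aligned CNOT control has $f=x^2$ and $p(t)=1/(2\sqrt t)$, which gives $\gamma=-1/2$ and $d=2$.

The hypotheses cannot simply be dropped. Composing $z$ with any area-preserving diffeomorphism gives a smooth function with a flat histogram. On the equator alone, $\cos d\varphi$ has the same distribution for every $d\ge1$. The complex polynomial $z+(x+\mathrm iy)^d$ has the same moments as $z$.

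## III. Gate Identification

Call a wire *trivial* if there is a single-qubit unitary $V$ with $\Phi(\phi^{\otimes N})=V\phi V^\dagger$ for all pure $\phi$. The outputs of a SWAP gate are examples. No experiment with identical pure inputs can distinguish a trivial wire from a single-qubit gate. Histograms detect all other wires.

*Theorem 2.*—Let $\Phi$ be any wire.

(a) $\Sigma_\psi$ is uniform on $[0,2]$ if and only if $f=\mathbf u\cdot\mathbf r$ for a unit vector $\mathbf u$.

(b) Let $\psi_1,\psi_2$ be any references that are neither equal nor orthogonal. Then $\Sigma_{\psi_1}$ and $\Sigma_{\psi_2}$ are both uniform on $[0,2]$ if and only if $\Phi$ is trivial.

*Proof.* In both parts, "if" is Archimedes' theorem. Conversely, Theorem 1 shows that a uniform response has the form $c+\mathbf u\cdot\mathbf r$. Its range is $[-1,1]$, so $c=0$ and $|\mathbf u|=1$. This proves (a).

For (b), we have $\mathbf n_i\cdot\mathbf s(\mathbf r)=\mathbf u_i\cdot\mathbf r$ for $i=1,2$. Taking $\mathbf r=\mathbf u_1$ forces $\mathbf s=\mathbf n_1$, and hence $\mathbf n_1\cdot\mathbf n_2=\mathbf u_1\cdot\mathbf u_2$. After composing $\Phi$ with a single-qubit rotation, we may therefore assume $\mathbf n_i=\mathbf u_i$.

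Now $\mathbf s-\mathbf r$ is orthogonal to the plane spanned by $\mathbf u_1$ and $\mathbf u_2$. For $\mathbf r$ on the great circle in that plane, $|\mathbf s|\le1$ gives $\mathbf s=\mathbf r$. The output there is the pure state $\phi$, so every Kraus operator $K$ of $\Phi$ satisfies

$$
\det\big(K|\phi\rangle^{\otimes N},\,|\phi\rangle\big)=0. \tag{6}
$$

The left side is a homogeneous polynomial in the two amplitudes of $\phi$. It vanishes on infinitely many rays, so it vanishes identically. Thus $K|\phi\rangle^{\otimes N}\propto|\phi\rangle$ for all $\phi$, and the output is always $\phi$. ∎

A nontrivial wire can thus imitate a single-qubit gate in at most one measurement basis. This is sharp, as the CNOT control with $\mathbf n=\hat{\mathbf z}$ shows. Any two distinct bases, fixed in advance, leave no exceptions.

## IV. Identification from Finitely Many Moments

Measuring the output $k$ times with the same input and multiplying the $\pm1$ outcomes gives an unbiased estimate of $m_k=\overline{f^k}$. We now ask how many of these moments are needed.

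### A. General circuits

*Theorem 3.*—(a) If two responses of order at most $N$ have the same moments $m_k$ for $k\le64N^4$, they have the same histogram, and hence the same order.

(b) For every $N\ge3$, some $N$-qubit unitary has a response of order at least two whose first $N-1$ moments equal those of a single-qubit gate.

The proof is in Appendix B. To state a robust version, let

$$
\mathcal D^2=\min_{|\mathbf u|=1}\overline{(f-\mathbf u\cdot\mathbf r)^2} \tag{7}
$$

be the squared distance to the nearest single-qubit-gate response. Let $\delta$ be the largest deviation of the first $64N^4$ moments from their uniform values. Both $\mathcal D$ and $\delta$ are continuous semialgebraic functions of $\Phi^\dagger(\mathbf n\cdot\boldsymbol\sigma)$, which ranges over a compact semialgebraic set. By Theorems 2 and 3, $\delta=0$ implies $\mathcal D=0$.

The Łojasiewicz inequality [11, Cor. 2.6.7] then gives $\mathcal D\le C_N\delta^{\theta_N}$ for some $C_N,\theta_N>0$. For fixed $N$, a number of runs polynomial in $1/\mathcal D$ therefore suffices to detect the deviation. We do not have explicit values of these constants.

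### B. Two-qubit gates

For two-qubit gates the bounds are explicit. Define

$$
\mathcal W=\tfrac12-\tfrac32m_2+3m_1^2. \tag{8}
$$

*Proposition 4.*—For either wire of any two-qubit unitary and any reference, let $\mathbf a\cdot\mathbf r$ be the odd part of $f$. Then

$$
\mathcal W=\tfrac25\big(1-|\mathbf a|^2\big)+\tfrac65m_1^2,\qquad \tfrac16\mathcal W\le\mathcal D^2\le\mathcal W. \tag{9}
$$

The derivation is in Appendix C. For a CNOT, with $\mathbf n$ written in the basis of the gate, Eq. (3) gives

$$
\mathcal W_{\rm control}+\mathcal W_{\rm target}=\tfrac45-\tfrac4{15}\big(n_x^2+n_z^2\big)\ge\tfrac8{15}. \tag{10}
$$

One reference therefore always detects the gate, whichever reference is chosen. The signal is largest at $\mathbf n=\pm\hat{\mathbf y}$, exactly where the mean test of Ref. [3] sees nothing.

Suppose next that the CNOT is dressed by four independent unknown single-qubit gates. On each wire, $|\mathbf a|=|\mathbf n\cdot\mathbf e|$ for a fixed unit vector $\mathbf e$. For two orthogonal Bloch axes, the two values of $\mathcal W$ then sum to at least $2/5$ on each wire, whereas they vanish for a single-qubit gate. Estimates of $m_1$ and $m_2$ to constant accuracy suffice. By Hoeffding's inequality and a union bound, $O(\log(N/\epsilon))$ runs locate all such wires in an $N$-qubit layer with error probability $\epsilon$.

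## V. Fixed-Point Resource Theories

For a convex free set $\mathcal F$, Ref. [3] defines $\mathcal R_{\mathcal F}(\phi)=-\ln\max_{\sigma\in\mathcal F}\langle\phi|\sigma|\phi\rangle$ on pure states and extends it by the convex roof. Its monotonicity under channels that fix the free states was tested numerically there and left open.

*Proposition 5.*—Let $\mathcal F$ be the convex hull of a compact set of pure states, orthogonal or not. If a channel $\Lambda$ fixes these states, then $\mathcal R_{\mathcal F}(\Lambda(\rho))\le\mathcal R_{\mathcal F}(\rho)$ for all $\rho$.

*Proof.* We use a standard equal-overlap decomposition. For a state $\sigma$ and a pure free state $\psi$, put $q=\langle\psi|\sigma|\psi\rangle$. The Hermitian matrix $\sqrt\sigma\,(|\psi\rangle\langle\psi|-q\mathbb 1)\sqrt\sigma$ is traceless. It therefore has zero diagonal in the Fourier transform $\{e_j\}$ of its eigenbasis. The vectors $\sqrt\sigma|e_j\rangle$ decompose $\sigma$, and each nonzero one has squared overlap $q$ with $\psi$ after normalization. Hence

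$$
\mathcal R_{\mathcal F}(\sigma)\le-\ln\langle\psi|\sigma|\psi\rangle. \tag{11}
$$

For pure $\phi$, choose $\psi$ of maximal overlap with $\phi$. Monotonicity of the fidelity and $\Lambda(\psi)=\psi$ give $\langle\psi|\Lambda(\phi)|\psi\rangle\ge|\langle\psi|\phi\rangle|^2$. Equation (11) then yields $\mathcal R_{\mathcal F}(\Lambda(\phi))\le\mathcal R_{\mathcal F}(\phi)$. Applying this to each member of a decomposition of $\rho$ and using convexity completes the proof. ∎

The statement fails for athermality. Let $\mathcal F=\{\tau\}$, with $\tau$ of full rank and not maximally mixed. The free channel $\rho\mapsto\tau$ raises the measure of a top eigenvector of $\tau$ from $-\ln\lambda_{\max}(\tau)$ to at least $-\ln\operatorname{Tr}\tau^2$, by Jensen's inequality. The latter is strictly larger.

## VI. Conclusion and discussion

We have shown that the texture histogram of a wire determines the order of its response. Two distinct measurement bases then decide, for any circuit, whether the wire acts as a single-qubit gate on identical inputs. This replaces a guarantee for CNOT layers and almost all references by one for all circuits and all pairs of bases.

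Theorem 1 is an exact identifiability result, and we do not propose analytic continuation as a way to process data. Moments provide the finite test, with explicit constants for two-qubit gates. It remains open to find explicit stability bounds for general $N$, to close the gap between $N$ and $64N^4$, and to extend Theorem 1 to Haar-random qudits.

## Appendix A: Deriving the order from the histogram

We write $p$ as a period of a holomorphic form. We then find the fastest growth among all periods of that form, and finally show that the branches of $p$ span all of them.

### 1. Complexification

Call $f$ *axial* if it is invariant under rotations about some axis. Every affine function is axial.

*Nonaxial case.* Let $X\subset\mathbb P^3$ be the complex quadric $x^2+y^2+z^2=w^2$, and let $\Delta=X\cap\{w=0\}$. This is a smooth conic with no real points. The normalized area form extends to

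$$
\omega=\frac{dx\wedge dy}{4\pi z}\qquad(w=1).
$$

It is holomorphic and nowhere zero on $X_0=X\setminus\Delta$, with a double pole along $\Delta$.

Write $f=F/w^d$, where $F$ is a real form of degree $d$. If $F$ vanished on $\Delta$, the leading part of $f$ would be divisible by $x^2+y^2+z^2$, contradicting minimality of $d$. So $F|_\Delta$ has $2d$ zeros, counted with multiplicity. Complex conjugation pairs them without fixed points, and therefore **each zero has multiplicity at most $d$**.

These zeros are the base points of the pencil $F-tw^d$, whose members have self-intersection $2d^2$. After at most $2d^2$ point blowups we obtain a smooth projective surface $Y$ on which $f:Y\to\mathbb P^1$ is a morphism. The preimage of $\Delta$ has normal crossings.

*Axial case.* After a rotation, $f=g(z)$ with $\deg g=d$. By Archimedes' theorem, $z$ is uniform on $[-1,1]$. We take $X=Y=\mathbb P^1$, $\Delta=\{\infty\}$, $X_0=\mathbb C$, and $\omega=dz/2$.

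In both cases, $\omega$ is a form of top degree with a double pole along $\Delta$, and $f$ has a pole of order $d$ there.

### 2. Poles of the area form

*Lemma A1.*—In both cases:

(i) $\omega$ is holomorphic on $Y\setminus f^{-1}(\infty)$.

(ii) For $\beta>0$, the integral

$$
J(\beta)=\int_{X_0}|\omega|^2(1+|f|)^{-2\beta}
$$

is finite if and only if $\beta>1/d$.

*Proof.* The axial case is immediate, so assume $f$ is nonaxial. We first show that every exceptional curve $E\subset Y$ satisfies

$$
\operatorname{ord}_E f\le d\,(\operatorname{ord}_E\omega+1). \tag{A1}
$$

This is an instance of inversion of adjunction [12]. We give a direct proof because we also need the equality case.

Let $E$ lie over $q\in\Delta$, and take local coordinates $(u,w)$ on $X$ centered at $q$. The theorems of Weierstrass and Puiseux give

$$
\omega=\text{unit}\cdot\frac{du\wedge dw}{w^2},\qquad F=\text{unit}\cdot\prod_{j=1}^{\mu}\big(u-u_j(w)\big).
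$$

Here $\mu\le d$, and each $u_j$ is a fractional power series vanishing at $w=0$.

Near a general point of $E$, choose coordinates $(\xi,\zeta)$ with $E=\{\xi=0\}$ and $w=\xi^\nu$, where $\nu\geq1$. Let ord denote the order in $\xi$, allowing fractional values, and put $\kappa=\operatorname{ord}\partial_\zeta u$. Then $\operatorname{ord}\omega=\kappa-\nu-1$. Each $u_j$ depends only on $\xi$, so

$$
\operatorname{ord}(u-u_j)\le\operatorname{ord}\partial_\zeta(u-u_j)=\kappa.
$$

Consequently

$$
\operatorname{ord}f=\sum_j\operatorname{ord}(u-u_j)-d\nu\le\mu\kappa-d\nu\le d(\kappa-\nu), \tag{A2}
$$

which is Eq. (A1).

Suppose (i) fails. Then some exceptional curve has $\operatorname{ord}f\ge0$ and $\operatorname{ord}\omega<0$. Equality must hold throughout Eq. (A2), so $\kappa=\nu$, $\mu=d$, and $\operatorname{ord}(u-u_j)=\nu$ for every $j$. It follows that $u_i-u_j=O(w)$ for all $i,j$. The mean of the $u_j$ is holomorphic in $w$ and vanishes at zero, so each $u_j$ is $O(w)$. Thus $F$ vanishes to order $d$ at $q$ and, being real, also at $\bar q$.

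A real rotation takes $q$ and $\bar q$ to $[1:\pm\mathrm i:0:0]$. For $-1<c<1$, the conic $X\cap\{z=cw\}$ meets $\Delta$ transversally at just these two points. The function $F/w^d$ has no poles on this conic and is therefore constant on it. So $f$ is constant on every circle of latitude, contradicting the assumption that it is nonaxial. This proves (i).

For (ii), near a general point of $\Delta$ the integrand behaves as $|w|^{2d\beta-4}$, so $\beta>1/d$ is necessary. On $Y$, the integrand is locally comparable to a monomial in the normal-crossing coordinates. It is integrable provided that every component $E$ over $\Delta$ satisfies

$$
\operatorname{ord}_E\omega+1+\beta\max(0,-\operatorname{ord}_Ef)>0.
$$

If $\operatorname{ord}_Ef\ge0$, this follows from (i). Otherwise it follows for $\beta>1/d$ from Eq. (A1), which also holds, with equality, for $\Delta$ itself. ∎

### 3. Periods and their growth

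Let $S\subset\mathbb C$ be a finite set containing the finite critical values of $f:Y\to\mathbb P^1$, and put $B=\mathbb C\setminus S$. For $t\in B$, the fiber $C_t$ is a compact complex manifold, possibly disconnected. Its dimension is $e=1$ in the nonaxial case and $e=0$ in the axial case.

Write $\omega=df\wedge\eta$. By Lemma A1(i), $\eta$ restricts to a nonzero holomorphic $e$-form $\eta_t$ on $C_t$. Its cohomology class is therefore nonzero. Its *periods* are the multivalued holomorphic functions

$$
P_\Gamma(t)=\int_{\Gamma_t}\eta_t,
$$

where $\Gamma_t\in H_e(C_t,\mathbb C)$ is transported continuously in $t$. Their germs at a base point form a finite-dimensional space $\mathcal P$, on which $\pi_1(B)$ acts by continuation.

The real level set $\{f=t\}$, suitably oriented, is a cycle. In the axial case it is a signed sum of the roots of $g(z)=t$ in $(-1,1)$. Equation (4) thus says that $p|_I$ is a nonzero period. This proves the continuation statement of Theorem 1.

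The groups $H^e(C_t,\mathbb C)$ form a polarized integral variation of Hodge structure $\mathbb H$ over $B$. The Hodge norm of a holomorphic $e$-form is its $L^2$ norm. We use three standard theorems, in which $s$ is a local coordinate at a point of $S\cup\{\infty\}$.

**(H1)** *Regularity and monodromy theorems* [13,14]. The local monodromy eigenvalues are roots of unity. Near $s=0$, every period is a finite sum of terms $s^\alpha(\log s)^kh(s)$, with $\alpha$ rational and $h$ holomorphic.

**(H2)** *Norm estimates* [14, Thm. 6.6; 15]. In any sector of bounded opening, the Hodge norm of a flat section of $\mathbb H$ or its dual is bounded by a power of $|\log|s||$.

**(H3)** *Semisimplicity* [16, Prop. 1.13]. $\mathbb H$ is an orthogonal direct sum of complex subvariations whose underlying local systems are irreducible. The projectors onto them are flat, preserve Hodge type, and do not increase the Hodge norm.

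For any holomorphic top form $df\wedge\eta'$ over $B$ and any weight $\varrho\geq0$, Fubini's theorem gives, up to a fixed normalization,

$$
\int_{f^{-1}(B)}|df\wedge\eta'|^2\varrho(f)=\int_B\|\eta_t'\|^2\varrho(t)\,d^2t. \tag{A3}
$$

*Lemma A2.*—At each $c\in S$, all exponents of $t-c$ occurring in periods exceed $-1$. At infinity, the largest exponent of $t$ occurring in a period is exactly $1/d-1$.

*Proof.* At a given puncture, let $\alpha$ be the smallest exponent of $s$ occurring in any period. The periods are the coordinates of $\eta_t$ in a flat frame, so (H1) and (H2) give $\|\eta_t\|\le|s|^{\alpha+o(1)}$. Conversely, apply $|P_\Gamma|\le\|\Gamma\|\,\|\eta_t\|$ to a period containing the exponent $\alpha$. Together these give

$$
\|\eta_t\|=|s|^{\alpha+o(1)}.
$$

For $c\in S$, Lemma A1(i) shows that $|\omega|^2|f-c|^{-2\varepsilon}$ is integrable near the compact fiber $f^{-1}(c)$ for small $\varepsilon>0$. Equation (A3) then gives $\alpha\ge-1+\varepsilon$.

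At infinity, take $s=1/t$. By Eq. (A3), $J(\beta)$ converges for $\beta>1-\alpha$ and diverges for $\beta<1-\alpha$. Comparison with Lemma A1(ii) gives $-\alpha=1/d-1$. ∎

### 4. Irreducibility

It remains to exclude the possibility that the real cycles miss the fastest-growing periods.

*Lemma A3.*—The monodromy representation on $\mathcal P$ is irreducible.

*Proof.* Let $\Pi$ be one of the projectors in (H3). Then $\Pi\eta_t$ is again a holomorphic $e$-form on $C_t$, depending holomorphically on $t$. Hence

$$
df\wedge\Pi\eta=h\,\omega
$$

for a function $h$ that is holomorphic on $X_0\cap f^{-1}(B)$. Since $\|\Pi\eta_t\|\le\|\eta_t\|$, Eq. (A3) gives

$$
\int|h|^2\,|\omega|^2(1+|f|)^{-4/d}\le J(2/d)<\infty. \tag{A4}
$$

Away from the finitely many base points, the weight $|\omega|^2(1+|f|)^{-4/d}$ is locally comparable to a smooth volume form on $X$. This includes points of $\Delta$, where its two factors behave as $|w|^{-4}$ and $|w|^{4}$. So $h$ is locally square integrable there.

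A square-integrable holomorphic function extends across a proper analytic subset. Thus $h$ extends across $\Delta$ and the omitted fibers, except possibly at the base points. These occur only when $X$ is a surface, and $h$ extends across them by Hartogs' theorem. Since $X$ is compact and connected, $h$ is constant.

We conclude that $\Pi\eta=h\eta$, and $\Pi^2=\Pi$ forces $h\in\{0,1\}$. The projectors sum to the identity, so $\eta$ lies in a single irreducible summand of $\mathbb H$. The space $\mathcal P$ is a nonzero quotient of the dual of this summand, and is therefore irreducible. ∎

*Proof of Theorem 1.* The branches of $p|_I$ span a nonzero monodromy-invariant subspace of $\mathcal P$. By Lemma A3, they span all of $\mathcal P$. By Lemma A2, every branch is $O(t^a)$ for each $a>1/d-1$, and at least one branch contains the exponent $1/d-1$. This is Eq. (5). ∎

## Appendix B: The number of moments

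### 1. Upper bound

We first collect three counts for a polynomial of order $1\le d\le N$. Let $b$ be the rank of $\mathbb H$, and let $T_c$ be the local monodromy at $c$. Then

$$
b\le2N^2-1,\qquad \sum_{c\in S}\operatorname{rank}(T_c-1)\le6N^2,\qquad \#\{\text{critical values on the sphere}\}\le2N^2. \tag{B1}
$$

In the axial case, $b=d$, and the sum equals $d-1$ by the Riemann–Hurwitz formula.

In the nonaxial case, a general $C_t$ is the normalization of a connected reduced curve of arithmetic genus $(d-1)^2$. Hence $b\le2(d-1)^2$. For the inclusion $j:B\to\mathbb P^1$, the Euler characteristic formula reads

$$
\chi(\mathbb P^1,j_*\mathbb H)=2b-\sum_{c\in S\cup\{\infty\}}\operatorname{rank}(T_c-1).
$$

The sum is therefore at most $2b+\dim H^1(\mathbb P^1,j_*\mathbb H)$. The map $R^1f_*\mathbb C\to j_*\mathbb H$ has kernel and cokernel supported at finitely many points, so it is surjective on $H^1$. By the Leray spectral sequence, $H^1(\mathbb P^1,R^1f_*\mathbb C)$ is a subquotient of $H^2(Y,\mathbb C)$, whose dimension is at most $2+2d^2$. The sum is thus at most $4(d-1)^2+2+2d^2\le6d^2$.

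In either case, the critical set on the complex affine quadric is cut out by $\mathbf r\times\nabla f=0$. These equations have degree at most $d$. By the Bézout inequality [17, Prop. 2.3], the set has at most $2d^2$ irreducible components, and $f$ is constant on each. This proves Eq. (B1).

Now let $f$ and $\tilde f$ have the same first $K=64N^4$ moments. If either is constant, equality of means and variances settles the claim. Otherwise define

$$
G(t)=\int\frac{p(\tau)-\tilde p(\tau)}{t-\tau}\,d\tau=O(t^{-K-2}). \tag{B2}
$$

If $G\equiv0$, all moments agree, and so do the two compactly supported distributions. Assume $G\not\equiv0$.

Enlarge $S$ so that it serves both polynomials and contains the set $S_{\mathbb R}$ of their critical values on the sphere. On crossing the real axis away from $S$, the function $G$ gains $\pm2\pi\mathrm i(p-\tilde p)$, by the Sokhotski–Plemelj formula. The space

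$$
\mathcal V=\mathbb CG+\mathcal P+\tilde{\mathcal P}
$$

is therefore monodromy invariant. By Eq. (B1), its dimension $\ell$ is at most $4N^2$.

Near $c\in S$, every element of $\mathcal V$ is $O(|t-c|^{-1+\varepsilon})$ in sectors of bounded opening, for some $\varepsilon>0$. For periods, this is Lemma A2. For $G$ near a real $c$, deform the contour in Eq. (B2) into two rays from $c$ in the half-plane opposite to $t$. The singular part is then bounded by a constant times

$$
\int_0^1\frac{\tau^{-1+\varepsilon}}{|t-c|+\tau}\,d\tau=O(|t-c|^{-1+\varepsilon}).
$$

In particular, elements of $\mathcal V$ fixed by the local monodromy at $c$ are holomorphic at $c$. Let $R_c$ be the codimension of this fixed subspace. For $c\notin S_{\mathbb R}$, a branch of $G$ is already holomorphic at $c$, so only periods contribute to $R_c$. For $c\in S_{\mathbb R}$, the function $G$ adds at most one. Equation (B1) gives

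$$
\sum_{c\in S}R_c\le2(6N^2+2N^2)=16N^2.
$$

Let $\mathrm{Wr}\not\equiv0$ be the Wronskian of a basis of $\mathcal V$. A change of basis multiplies it by a constant. Monodromy multiplies it by roots of unity, by (H1) and because the action on $\mathcal V/(\mathcal P+\tilde{\mathcal P})$ is trivial. It has polynomial growth at all punctures. A power of $\mathrm{Wr}$ is therefore rational, and the orders of $\mathrm{Wr}$ on $\mathbb P^1$ sum to zero. We bound these orders from below.

- On $B$, the order is nonnegative.
- At $c\in S$, choose a basis in which all but $R_c$ elements are holomorphic. By Cauchy's estimates, the remaining columns have entries $O(|t-c|^{-\ell})$. The order is at least $-\ell R_c$.
- At infinity, choose a basis consisting of $G$ and periods. By Lemma A2, the periods and their derivatives are $O(|t|^\varepsilon)$ for every $\varepsilon>0$. By Eq. (B2), the order is at least $K+2$.

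Summing gives $K+2\le\ell\sum_cR_c\le64N^4$, a contradiction. This proves Theorem 3(a).

### 2. Lower bound

For $N\ge3$, consider

$$
f=z+(1-z^2)\,[q(z)+\lambda x],\qquad \deg q\le N-2.
$$

At $q=0$ and $\lambda=0$, the derivative of $m_k$ in the direction $q$ is $k\,\overline{z^{k-1}(1-z^2)q(z)}$. For $k=1,\dots,N-1$, these functionals give an invertible linear map, because the weight $1-z^2$ is positive. By the implicit function theorem, for each small $\lambda\ne0$ there is a small $q$ for which the first $N-1$ moments equal those of $z$. This $f$ is not affine, since its first azimuthal harmonic is $\lambda(1-z^2)x$.

To realize $f$, write $|\phi\rangle=\alpha_0|0\rangle+\alpha_1|1\rangle$. The polynomial $q(z)+\lambda x$ has degree at most $N-2$, so it is a Hermitian form in the monomials $\alpha_0^{N-2-j}\alpha_1^j$. Multiplying by $1-z^2=4|\alpha_0\alpha_1|^2$ gives a Hermitian form in $\alpha_0^{N-j}\alpha_1^j$ with $1\le j\le N-1$.

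Hence $f=\operatorname{Tr}[A\phi^{\otimes N}]$, where in the Dicke basis of the symmetric subspace

$$
A=\operatorname{diag}(1-2j/N)_{j=0}^N+A'.
$$

Here $A'$ is small and supported on $1\le j\le N-1$, so $\|A\|\le1$. The map

$$
|v\rangle\mapsto|\psi\rangle\otimes\sqrt{\tfrac{1+A}2}\,|v\rangle+|\psi_\perp\rangle\otimes\sqrt{\tfrac{1-A}2}\,|v\rangle
$$

is an isometry into $\mathbb C^2\otimes\mathbb C^{N+1}$. Since $N+1\le2^{N-1}$, it extends to an $N$-qubit unitary whose first wire has response $f$. This proves Theorem 3(b).

## Appendix C: Two moments for two-qubit gates

For a two-qubit unitary, the observable $\Phi^\dagger(\mathbf n\cdot\boldsymbol\sigma)$ has two-dimensional eigenspaces with eigenvalues $\pm1$. Each meets the three-dimensional symmetric subspace. The compression $A$ to that subspace therefore has eigenvalues $1$, $-1$, and some $\tau$.

In the Cartesian basis for spin one, $\phi^{\otimes2}=\tfrac12(\mathbb 1-\mathbf r\mathbf r^{T}+\mathbf r\cdot\mathbf J)$, where $(J_l)_{jk}=-\mathrm i\epsilon_{ljk}$. Decompose

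$$
A=\tfrac\tau3\mathbb 1+\mathbf a\cdot\mathbf J-2Q,
$$

with $Q$ real, symmetric, and traceless. Then $f=\tau/3+\mathbf a\cdot\mathbf r+\mathbf r^TQ\mathbf r$, and

$$
m_1=\tfrac\tau3,\qquad m_2=\tfrac{\tau^2}9+\tfrac13|\mathbf a|^2+\tfrac2{15}\operatorname{Tr}Q^2.
$$

Computing $\operatorname{Tr}A^2$ in two ways gives $2+\tau^2=\tau^2/3+2|\mathbf a|^2+4\operatorname{Tr}Q^2$. Eliminating $Q$ and $\tau$ yields

$$
15m_2=1+4|\mathbf a|^2+18m_1^2, \tag{C1}
$$

which is the identity in Eq. (9).

Since $|f|\le1$, its odd part has $|\mathbf a|\le1$. Minimizing Eq. (7) and using Eq. (C1) gives

$$
\mathcal D^2=m_2+\tfrac13-\tfrac23|\mathbf a|=\tfrac23\big(1-|\mathbf a|\big)-\tfrac4{15}\big(1-|\mathbf a|^2\big)+\tfrac65m_1^2.
$$

Finally, $\tfrac12(1-|\mathbf a|^2)\le1-|\mathbf a|\le1-|\mathbf a|^2$, so

$$
\tfrac1{15}\big(1-|\mathbf a|^2\big)+\tfrac65m_1^2\le\mathcal D^2\le\tfrac25\big(1-|\mathbf a|^2\big)+\tfrac65m_1^2.
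$$

The right side is $\mathcal W$, and the left side is at least $\mathcal W/6$. This proves Proposition 4. ∎
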